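\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Tu}{\mathcal{T}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Gaussian limit laws for Khovanov homology and the Tutte polynomial.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a local central limit theorem for the Betti numbers of the Khovanov homology of alternating links, under a condition on the sizes of the regions of the diagram. It applies to random alternating diagrams and to weaving knots on an odd number of strands, which settles conjectures of Mishra--Staffeldt and Mishra--Raundal. For even $p$ the weaving links $W(p,n)$ have a Gaussian limit exactly when $n=o(p^3)$. These results come from a bivariate limit theorem for the Tutte coefficients of planar graphs, proved by the method of moments and Fourier inversion.
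\end{abstract}

\maketitle

\section{Introduction.}

Khovanov \cite{kh} attached to each link a bigraded vector space whose graded Euler characteristic is the Jones polynomial. We use rational coefficients. For a non-split alternating link the reduced homology lies on a single diagonal \cite{lee,mo}, so it is described by one sequence of Betti numbers $b_j$, indexed by homological degree. These are the absolute values of the coefficients of the Jones polynomial, and their sum $\tau$ is the determinant of the link.

The weaving link $W(p,n)$ is the closure of the braid $(\sigma_1\sigma_2^{-1}\sigma_3\cdots\sigma_{p-1}^{\pm1})^n$. Mishra and Staffeldt \cite{ms} computed the Khovanov homology of the knots $W(3,n)$ with up to $652$ crossings, and conjectured that its ranks are asymptotically normally distributed. Mishra and Raundal \cite[Conjecture 6.4]{mr} extended the conjecture to every fixed odd $p$. Both papers use the unreduced homology along one of its two diagonals. For three strands there are closed formulas for the Jones polynomial \cite{ac}, but we know of no published proof of either conjecture. We prove both, as special cases of a theorem on general alternating links.

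The question can be phrased in terms of spanning trees. Colour the regions of an alternating diagram with $m$ crossings black and white. The Tait graph $G$ has a vertex for each black region and an edge for each crossing, and the white regions give the dual graph $G^*$. We call the diagram \emph{prime} if $G$ is nonseparable; this means that the diagram is connected, reduced and not a connected sum.

Order the edges of $G$ and let $T$ be a uniformly random spanning tree. Write $F(e)$ for the fundamental cycle of $e$ if $e\notin T$, and for its fundamental bond (minimal cut) if $e\in T$. An edge is \emph{active} if it is the least element of $F(e)$. Let $X^+$ count the active edges in $T$, and $X^-$ those outside $T$. For any ordering, the Tutte polynomial \cite{t1} is
\[ \Tu_G(x,y)=\sum_{r,s}t_{rs}x^ry^s=\tau(G)\,\E\big[x^{X^+}y^{X^-}\big], \]
where $\tau(G)$ is the number of spanning trees. By Thistlethwaite \cite{th}, the Jones polynomial is $\Tu_G(-t,-1/t)$ up to a signed power of $t$, for a suitable choice of colouring. Hence $\tau=\tau(G)$ and, up to translation, $(b_j/\tau)$ is the law of
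\[ X=X^+-X^-. \]
For example, the Tait graph of the figure-eight knot $W(3,2)$ is a triangle with one edge doubled. Its Tutte polynomial is $x^2+x+xy+y+y^2$, and the Betti numbers are $1,1,1,1,1$.

Some hypothesis is needed, since a long cycle, which gives a $(2,m)$ torus link, has a flat distribution. Call a sequence of connected graphs with $m\to\infty$ edges \emph{tame} if each graph has a set $O$ of at most two vertices, called \emph{hubs}, such that:
\begin{itemize}
\item[(H1)] $\sum_{v\notin O}e^{a\deg v}\le Am$, for fixed constants $a,A>0$;
\item[(H2)] along the terms with two hubs, the degrees of the hubs are $o(m)$ and the effective conductance $\lambda$ between them is $o(\sqrt m)$.
\end{itemize}
We put $\lambda=0$ when there are fewer than two hubs. A sequence of diagrams is tame if both $G$ and $G^*$ are. This holds, for instance, if the regions have boundedly many sides, apart from one black and one white region of any size. Let $\mu$ and $\sigma^2$ be the mean and variance of $(b_j/\tau)$.

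\begin{thm}\label{main}
For a tame sequence of prime alternating diagrams we have $\sigma^2\asymp m$ and, uniformly in $j$,
\begin{equation}\label{llt}
\frac{\sigma b_j}{\tau}=\frac1{\sqrt{2\pi}}\,e^{-(j-\mu)^2/2\sigma^2}+o(1).
\end{equation}
For knots, the same holds with $b_j/\tau$ replaced by the ranks of the unreduced homology along either diagonal, normalized to have sum one.
\end{thm}

For weaving links we determine exactly when the limit is Gaussian.

\begin{thm}\label{weave}
Consider a sequence of links $W(p,n)$ with $p\ge3$, $n\ge2$ and $pn\to\infty$.
\begin{itemize}
\item[(a)] If $p$ is odd, or if $n=o(p^3)$, the conclusions of Theorem \ref{main} hold.
\item[(b)] If $p$ is even and $n/p^3$ is bounded away from zero, then $(b_j/\tau)$ is not asymptotically normal. If moreover $n/p^3\to\infty$, the law of $p(j-\mu)/2n$ tends to the uniform law on $[-\frac12,\frac12]$.
\end{itemize}
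\end{thm}

The two conjectures are the case of fixed odd $p$. The Gaussian shape is also the typical one.

\begin{cor}\label{random}
For a uniformly random rooted prime alternating diagram with $m$ crossings, the largest error in \eqref{llt} tends to zero in probability.
\end{cor}

\section{Setup.}

It is no harder to treat the two activities together. Let $Z=(X^+,X^-)$ and let $\Sigma$ be its covariance matrix.

\begin{thm}\label{tutte}
Let $G$ run through a sequence of nonseparable plane graphs such that $G$ and $G^*$ are tame. Then both eigenvalues of $\Sigma$ are $\asymp m$ and, uniformly in $z=(r,s)$,
\[ \frac{t_{rs}}{\tau(G)}=\frac{\exp\big(-\frac12(z-\E Z)^{\mathsf T}\Sigma^{-1}(z-\E Z)\big)}{2\pi\sqrt{\det\Sigma}}+o(1/m). \]
\end{thm}

This covers, for example, the square grids. We extract coefficients by integrating $\psi(\theta)=\E e^{i\theta\cdot(Z-\E Z)}$ over the torus. The next two estimates, both under the hypotheses of Theorem \ref{tutte}, control $\psi$ near the origin and away from it.

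\begin{prop}\label{major}
We have $\Sigma=O(m)$, and $\psi(u/\sqrt m)-e^{-u^{\mathsf T}\Sigma u/2m}\to0$ for each fixed $u\in\R^2$.
\end{prop}

\begin{prop}\label{minor}
There is $c>0$ such that for every $k$, uniformly in $\theta\in[-\pi,\pi]^2$,
\[ |\psi(\theta)|\le e^{-cm|\theta|^2}+O(m^{-k}). \]
\end{prop}

\begin{proof}[Proof of Theorems \ref{tutte} and \ref{main}]
It suffices to work along subsequences on which $\Sigma/m$ converges to a matrix $S$. The propositions give $e^{-u^{\mathsf T}Su/2}\le e^{-c|u|^2}$, so the eigenvalues of $S$ are at least $2c$. They also give
\[ \int_{[-\pi\sqrt m,\pi\sqrt m]^2}\big|\psi(u/\sqrt m)-e^{-u^{\mathsf T}Su/2}\big|\,du\to0. \]
Indeed the integral over $|u|\le R$ tends to zero by bounded convergence, and the rest is at most $2\int_{|u|>R}e^{-c|u|^2}du+o(1)$. Fourier inversion proves Theorem \ref{tutte}. The same argument on the line $\theta_2=-\theta_1$ gives $\sigma^2\asymp m$ and \eqref{llt}.

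For an alternating knot, Lee \cite{lee} proved that the unreduced Poincar\'e polynomial has the form
\[ q^{s}\big(q^{-1}+q+(q^{-1}+tq^3)B(tq^2)\big) \]
for an integer $s$ and a Laurent polynomial $B(v)=\sum B_jv^j$. The ranks on the two diagonals are $B_j+\delta_{j0}$ and $B_{j-1}+\delta_{j0}$, and taking $t=-1$ gives $\sum b_jv^j=1+(1+v)B(v)$. Put $\phi(\theta)=\tau^{-1}\sum b_je^{ij\theta}$. Then $\phi(\pi)=1/\tau$ and
\[ \frac{B(e^{i\theta})}{\tau}=\frac{\phi(\theta)-\phi(\pi)}{1+e^{i\theta}}. \]
On $[\pi/2,3\pi/2]$ we have $\phi=O(m^{-6})$ by Proposition \ref{minor}, and $|\phi''|\le m^2$ because $|j|\le m$. Taylor's formula with step $m^{-4}$ gives $\phi'=O(m^{-2})$ there, so the quotient is $O(m^{-2})$. On $[-\pi/2,\pi/2]$ the quotient is $\phi/2+O(|\theta\phi|+m^{-6})$, and $\int|\theta\phi|\,d\theta=O(1/m)$ over this interval. Thus $B_j$, and hence also $B_{j-1}$, equals $b_j/2+O(\tau/m)$. Each diagonal has total rank $(\tau+1)/2$, and the last assertion follows.
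\end{proof}

The means of $X^\pm$ count two-component forests and spanning unicycles, which Kassel and Wilson \cite{kw} evaluated for planar graphs. Fluctuations are harder because activity is not a local property of $T$. We will split each activity into a local part, which has Gaussian moments, and a remainder of small variance. Bounding cumulants is a standard route to central limit theorems for determinantal processes \cite{so}. The use of conditioning to pass to a local limit theorem follows Dobrushin and Tirozzi \cite{dt}.

\section{Proof.}

Graphs may have parallel edges. Besides Wilson's algorithm and Kirchhoff's formula for effective resistance (see \cite[Chapter 4]{lp}), we use three results from the literature.

\begin{lem}[Burton--Pemantle \cite{bp}]\label{tc}
For a finite connected graph there is an orthogonal projection matrix $K$, indexed by the edges, such that $\PP(S\subset T)$ is the principal minor $\det K_S$ for every set $S$ of edges.
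\end{lem}

By Fischer's determinant inequality, it follows that
\begin{equation}\label{neg}
\PP(S\cup S'\subset T)\le\PP(S\subset T)\,\PP(S'\subset T)\qquad\text{if }S\cap S'=\emptyset.
\end{equation}

\begin{lem}[Mingo--Speicher \cite{msp}, after Bai and Silverstein]\label{graphsum}
Take a connected directed multigraph on $\{1,\dots,k\}$ with no bridge, loops allowed. Attach an $N\times N$ matrix $M_\alpha$ to each arc $\alpha:j\to j'$. Then, in terms of operator norms,
\[ \Big|\sum_{a_1,\dots,a_k=1}^N\ \prod_{\alpha:j\to j'}M_\alpha(a_j,a_{j'})\Big|\le N\prod_\alpha\|M_\alpha\|. \]
\end{lem}

\begin{lem}[Gurel-Gurevich--Nachmias {\cite[Theorem 1.1]{gn}}]\label{rec}
A distributional limit of finite planar graphs, rooted at a vertex chosen proportionally to its degree, is almost surely recurrent if the degree of the root has an exponential tail.
\end{lem}

Parallel edges do no harm here, since all edges may be subdivided. We begin with the cumulants $\kappa_k$ of local statistics.

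\begin{ex}
Let $Y=\sum_ec_e\one[e\in T]$ with $|c_e|\le1$, and put $D=\operatorname{diag}(c_e)$. Then
\[ \kappa_3(Y)=\tr(D^3K)-3\tr(D^2KDK)+2\tr(DKDKDK). \]
This is $O(m)$ because $\|K\|\le1$. No decay of the entries of $K$ is needed.
\end{ex}

\begin{lem}\label{cum}
Let $Y=\sum_ac_a\one[S_a\subset T]$, where $|c_a|\le M$, $1\le|S_a|\le M$, and each edge lies in $S_a$ for at most $M$ indices $a$. Then $|\kappa_k(Y)|\le C(k,M)\,m$ for every $k$.
\end{lem}

\begin{proof}
For any list of edges, with repetitions allowed, we have Wick's formula
\begin{equation}\label{wick}
\PP(e_1,\dots,e_r\in T)=\det\big(K(e_g,e_h)-\one[g>h,\ e_g=e_h]\big)_{g,h=1}^r.
\end{equation}
To see this, let $g<h$ be consecutive occurrences of one edge. Row $g$ minus row $h$ is the $g$th unit vector, so row and column $g$ may be removed. Repeating this reduces \eqref{wick} to Lemma \ref{tc}.

List each $S_a$ as $s_1(a),\dots,s_M(a)$, repeating edges if necessary. Given $a_1,\dots,a_k$, form the matrix in \eqref{wick} for the edges $s_l(a_j)$, with the pairs $(j,l)$ ordered lexicographically. Every joint moment of a subfamily of the $k$ indicators is a principal minor of this matrix.

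A permutation $\pi$ of the pairs defines a multigraph on $\{1,\dots,k\}$, with an arc $j\to j'$ for each relation $\pi(j,l)=(j',l')$. Expand the minors and group the permutations by the components of this multigraph. The moment--cumulant relation then shows that the joint cumulant of the indicators is the part of the full determinant coming from those $\pi$ whose multigraph is connected. Such a multigraph has no bridge, since in-degrees equal out-degrees.

Fix such a $\pi$. Each factor in its term is the $(a_j,a_{j'})$ entry of $P_lKP_{l'}^{\mathsf T}$ or of $P_l(K-1)P_{l'}^{\mathsf T}$, where $P_l(a,e)=\one[s_l(a)=e]$. Which of the two occurs does not depend on $a_1,\dots,a_k$, and both have norm at most $M$. Attach the diagonal matrix $(c_a)$ to an extra loop at each vertex. There are at most $Mm$ indices $a$, so Lemma \ref{graphsum} bounds the sum over $a_1,\dots,a_k$ by $M^{kM+k+1}m$. Summing over $\pi$ finishes the proof.
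\end{proof}

Next we bound the non-local part. If $S$ is a connected subgraph, then $T$ contains a given spanning tree of $S$ with probability $\tau(G/S)/\tau(G)$. For a cycle $C$, possibly a loop, put
\[ w(C)=w_G(C)=\frac{\tau(G/C)}{\tau(G)},\qquad I_C=\one[C\setminus\min C\subset T],\qquad d(C)=\sum_{v\in C\setminus O}\deg v, \]
where the last sum is over vertices. Then $X^-=\sum_CI_C$ and $\E I_C=w(C)$. For $f\in C$, the event $C\setminus f\subset T$ says that $f\notin T$ and $F(f)=C$. So for any edge $f$, vertex $v$ and family $\mathcal B$ of cycles,
\begin{gather}
\sum_{C\ni f}w(C)\le1,\qquad\sum_{C\ni v}w(C)\le\deg v,\label{w1}\\
\sum_{C\in\mathcal B}|C|w(C)=\E\,\#\{f\notin T:F(f)\in\mathcal B\}\le m.\label{w2}
\end{gather}

\begin{lem}\label{var}
For any connected graph, any set $O$ of at most two vertices and any family $\mathcal B$ of cycles,
\[ \Var\sum_{C\in\mathcal B}I_C\le\sum_{C\in\mathcal B}w(C)\big(1+2d(C)\big)+2\lambda^2. \]
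\end{lem}

\begin{proof}
The diagonal terms contribute at most $\sum w(C)$. Edge-disjoint pairs have nonpositive covariance by \eqref{neg}.

Suppose that $C\ne C'$ share an edge and that $I_C=I_{C'}=1$. Both are fundamental cycles of $T$, so they meet in a path of $T$. Thus $C'$ consists of an arc of $C$ and a \emph{chord} $P$, that is, a path joining two distinct vertices of $C$ and otherwise disjoint from $C$. Moreover $T$ contains the spanning tree $(C\cup P)\setminus\{\min C,\min C'\}$ of $C\cup P$. Hence
\[ \E I_CI_{C'}\le\frac{\tau(G/(C\cup P))}{\tau(G)}=w(C)\,w_{G/C}(P). \]
Each pair $(C,P)$ arises from at most two cycles $C'$. By \eqref{w1} in $G/C$, the chords with a given first edge have total weight $w_{G/C}$ at most one. So the chords with an end outside $O$ have total weight at most $d(C)$.

There remain the chords joining two hubs $o,o'$. Let $\tilde G$ be $G$ with $o$ and $o'$ identified. A path $P$ from $o$ to $o'$ is a cycle of $\tilde G$. Every spanning tree of $G$ contains exactly one such path, so by Kirchhoff's formula
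\begin{equation}\label{kir}
\sum_{P:\,o\to o'}w_{\tilde G}(P)=\frac{\tau(G)}{\tau(\tilde G)}=\lambda.
\end{equation}
In the present case $C\cup P$ is a union of three internally disjoint paths $P_1,P_2,P_3$ from $o$ to $o'$. By \eqref{neg} in $\tilde G$,
\[ \frac{\tau(G/(C\cup P))}{\tau(G)}\le\lambda^{-1}w_{\tilde G}(P_1)\,w_{\tilde G}(P_2)\,w_{\tilde G}(P_3). \]
The sum over all such pairs $(C,P)$ is therefore at most $\lambda^2$.
\end{proof}

Planarity now shows that most fundamental cycles are short.

\begin{lem}\label{short}
For a tame sequence of graphs such that $G-O$ is planar,
\[ \lim_{L\to\infty}\limsup_{m\to\infty}\frac1m\sum_{|C|>L}|C|w(C)=0. \]
\end{lem}

\begin{proof}
Otherwise there are $\delta>0$ and a subsequence on which the sum exceeds $\delta m$ for some $L=L(m)\to\infty$. We may assume that $|O|$ is constant along it.

Split each hub into vertices of degree one, one for each incident edge, and mark them. This gives a planar graph $\Gamma$ with $m$ edges. Let $(x,y)$ be a uniformly random oriented edge of $\Gamma$. Then $x$ is stationary for simple random walk, and by (H1) its degree has a uniform exponential tail. So along a further subsequence the marked component of $(x,y)$ has a distributional limit $\Gamma_\infty$. It is almost surely recurrent (possibly finite) by Lemma \ref{rec}. If $|O|=2$, then (H2) and stationarity show that $\Gamma_\infty$ almost surely has no marked vertex.

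Let $\alpha_\ell$ be the probability that a walk from $x$ reaches $y$ within $\ell$ steps without meeting a marked vertex. If $|O|=1$, let $\beta_\ell$ be the probability that independent walks from $x$ and $y$ both reach marked vertices within $\ell$ steps. Otherwise put $\beta_\ell=0$. Both numbers are functions of a ball of bounded radius about $x$.

Run Wilson's algorithm in $G$, rooted at $y$ for $\alpha_\ell$ and at the hub for $\beta_\ell$. It shows that the ends of the chosen edge are within distance $2\ell$ in $T$ with probability at least $\max(\alpha_\ell,\beta_\ell)$. By \eqref{w2} and convergence to $\Gamma_\infty$, for every $\ell$ we get
\[ \delta\le\E\big[1-\max(\alpha_\ell,\beta_\ell)(\Gamma_\infty)\big]. \]
By recurrence, $\alpha_\ell\to1$ if $\Gamma_\infty$ has no marked vertex, and $\beta_\ell\to1$ if it has one. This is a contradiction.
\end{proof}

From now until the end of the proof of Proposition \ref{minor}, $G$ is as in Theorem \ref{tutte}. Call a cycle \emph{$L$-small} if it contains at most one hub and $d(C)\le L$. Such a cycle has at most $L$ edges. It can be traced from any of its edges by steps out of vertices of degree at most $L$, going both ways until it closes up or reaches the hub. So each edge lies on at most $M(L)$ of these cycles, where $M(L)$ depends only on $L$.

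\begin{lem}\label{small}
We have
\[ \lim_{L\to\infty}\limsup_{m\to\infty}\frac1m\sum_{C\text{ not $L$-small}}w(C)\big(|C|+d(C)\big)=0. \]
\end{lem}

\begin{proof}
Let $\eta(R)$ be the supremum over the sequence of $m^{-1}\sum(\deg v)^2$, summed over $v\notin O$ with $\deg v>R$. By (H1), $\eta(R)\to0$.

Let $L\ge\ell R$. A cycle that is not $L$-small has more than $\ell$ edges, or contains a vertex outside $O$ of degree greater than $R$, or contains two hubs. By \eqref{w1} and (H2),
\[ \sum_{C\text{ not $L$-small}}|C|w(C)\le\sum_{|C|>\ell}|C|w(C)+\ell\,\eta(R)\,m+o(\ell m). \]
Letting $m,L,R,\ell$ tend to infinity in this order deals with the terms $|C|w(C)$, by Lemma \ref{short}. For any family $\mathcal B$, \eqref{w1} also gives
\[ \sum_{C\in\mathcal B}w(C)d(C)\le R\sum_{C\in\mathcal B}|C|w(C)+\eta(R)\,m. \]
Letting $m,L,R$ tend to infinity deals with the other terms.
\end{proof}

The bonds of $G$ are the cycles of $G^*$, and the complement of $T$ is a uniform spanning tree of $G^*$. So all of the above applies to bonds and to $X^+$. We call a bond $L$-small if it is an $L$-small cycle of $G^*$. We call an edge $e$ \emph{$L$-good} for $T$ if $F(e)$ is $L$-small.

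\begin{proof}[Proof of Proposition \ref{major}]
Let $Z_L$ be defined like $Z$, but counting only the $L$-good active edges. Its second coordinate is the sum of $I_C$ over the $L$-small cycles. Its first coordinate is the sum, over the $L$-small bonds $D$, of
\[ \prod_{e\in D\setminus\min D}(1-\one[e\in T]). \]
After expanding the products, $u\cdot Z_L$ is a constant plus a statistic as in Lemma \ref{cum}. So for fixed $L$ and $u$, the variable $u\cdot(Z_L-\E Z_L)/\sqrt m$ has bounded variance, and its cumulants of order $k\ge3$ are $O(m^{1-k/2})$. By the method of moments, applied along subsequences on which the variance converges, the proposition holds for $Z_L$.

Lemmas \ref{var} and \ref{small} with (H2), applied to $G$ and to $G^*$, give
\[ \lim_{L\to\infty}\limsup_{m\to\infty}m^{-1}\Var\big(u\cdot(Z-Z_L)\big)=0. \]
Replacing $Z_L$ by $Z$ changes both the characteristic function and the standard deviation of the normalized variable by at most the square root of $m^{-1}\Var(u\cdot(Z-Z_L))$. The proposition follows.
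\end{proof}

\begin{proof}[Proof of Proposition \ref{minor}]
We will condition on most of $T$, in such a way that the remaining graph has linearly many blocks with three edges.

Let $\Phi(T)$ be the bipartite graph on the edge set of $G$ in which $t\in T$ and $f\notin T$ are adjacent when $t\in F(f)$, or equivalently $f\in F(t)$. It is connected because $G$ is nonseparable \cite[\S4.3]{ox}. Any edge has at most $M(L)$ neighbours in $\Phi(T)$ that are $L$-good.

By Lemma \ref{small} and \eqref{w2}, we can choose $L_1\le L_2\le L_3=L$ such that, for large $m$, the expected numbers of edges that fail to be $L_1$-, $L_2$- and $L_3$-good are at most
\[ \frac m6,\qquad\frac m{6M(L_1)},\qquad\frac m{6M(L_1)M(L_2)}. \]
Then in expectation at least $m/2$ edges are $L_1$-good, have only $L_2$-good neighbours, and have only $L_3$-good edges at distance two. Each such edge lies on a three-vertex path of $\Phi(T)$ consisting of $L$-good edges.

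A \emph{cell} is a triple $Q=\{e_1,e_2,e_3\}$ that forms such a path for some spanning tree, recorded together with the cycles or bonds $F(e_1),F(e_2),F(e_3)$. Its \emph{support} is the union of these three sets. Let $\mathcal E_Q$ be the event that, among the edges of the support outside $Q$, those on the recorded cycles belong to $T$ and those on the recorded bonds do not. This event holds whenever the cell occurs for $T$. So the expected number of cells for which $\mathcal E_Q$ holds is at least $m/6$.

Supports have bounded size, and each edge lies in the support of boundedly many cells. The cells can therefore be divided into boundedly many classes, each with pairwise disjoint supports. For one class $\mathcal Q$, the variable $N=\sum_{Q\in\mathcal Q}\one[\mathcal E_Q]$ has mean at least $2c_1m$, with $c_1>0$ fixed. By Lemma \ref{cum} its $2k$th central moment is $O(m^k)$, so
\begin{equation}\label{tail}
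\PP(N<c_1m)=O(m^{-k})\quad\text{for every }k.
\end{equation}

Let $U$ be the union of the triples in $\mathcal Q$. The law of $Z$ does not depend on the edge order, so we may let $U$ come first. Condition on $T\setminus U$. This determines $N$. It also determines which edges outside $U$ are active, because the activity of $e$ depends only on which edges $e'\ge e$ lie in $T$. Let $H$ be the minor obtained by contracting $T\setminus U$ and deleting the other edges outside $U$. Then $T\cap U$ is a uniform spanning tree of $H$, and an edge of $U$ is active in $G$ exactly when it is active in $H$. So for $x=e^{i\theta_1}$ and $y=e^{i\theta_2}$,
\[ |\psi(\theta)|\le\E\big[\,|\Tu_H(x,y)|/\tau(H)\,\big]. \]

Suppose that $\mathcal E_Q$ holds and that the middle edge of the path was a tree edge. The two recorded cycles contract so as to make the three edges of $Q$ parallel in $H$. The other edges of the recorded bond are deleted, so $Q$ is also a cut of $H$. Hence $Q$ is a block of $H$, with Tutte polynomial $x+y+y^2$. In the dual case $Q$ is a triangular block, with Tutte polynomial $x^2+x+y$.

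For both polynomials the differences of the exponent vectors generate $\Z^2$. So their moduli are at most $3e^{-c_2|\theta|^2}$ on $[-\pi,\pi]^2$, for some $c_2>0$. The ratio $|\Tu_H|/\tau(H)$ is multiplicative over blocks and each factor is at most one. Thus $|\psi(\theta)|\le\E e^{-c_2|\theta|^2N}$, and \eqref{tail} completes the proof.
\end{proof}

It remains to treat the two families of examples.

\begin{proof}[Proof of Theorem \ref{weave}]
Here $m=n(p-1)$. For odd $p$, each Tait graph consists of $(p-1)/2$ concentric $n$-cycles, crossed by $n$ radial paths that end at a common vertex. This graph is nonseparable, and it is tame with that vertex as its hub.

For even $p$, one Tait graph, say $G$, consists of two vertices $o,o'$ joined by $n$ radial paths of length $p/2$, crossed by $p/2-1$ concentric $n$-cycles. It is nonseparable, and all other vertices of $G$ and $G^*$ have degree at most four. By symmetry no current flows along the concentric cycles, so
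\[ \lambda=2n/p,\qquad\lambda^2/m\asymp n/p^3. \]
If $n=o(p^3)$, then $p\to\infty$ and (H2) holds. This proves (a).

Now assume the hypotheses of (b), so that $m=O(\lambda^2)$. Lemma \ref{var} and \eqref{w2} give $\Var X^+\le9m$ and $\Var X^-\le9m+2\lambda^2$. In particular $\sigma=O(\lambda)$.

Let $\tilde T$ be a uniform spanning tree of the graph $\tilde G$ obtained by identifying $o$ and $o'$, and let $\tilde X^\pm$ be its activities. In $G$ it is a forest with two components, which separate $o$ from $o'$. Call an active edge outside $\tilde T$ \emph{special} if it joins these components, that is, if its fundamental cycle is a path from $o$ to $o'$ in $G$. Let $Y$ count the special edges. We claim that
\begin{equation}\label{glue}
\frac{\Tu_G(x,y)}{\tau(G)}=\frac1\lambda\,\E\Big[x^{\tilde X^+}y^{\tilde X^--Y}\Big(x-1+\frac{y^Y-1}{y-1}\Big)\Big].
\end{equation}

Recall that $\Tu_G$ is the sum over edge sets $S$ of $(x-1)^{k(S)-1}(y-1)^{\nu(S)}$, where $k$ counts components and $\nu$ is the nullity. By Crapo \cite{cr}, each $S$ is uniquely $(\tilde T\setminus I)\cup J$, with $\tilde T$ a spanning tree of $\tilde G$ and $I,J$ sets of active edges in and outside $\tilde T$. In $\tilde G$ we then have $k-1=|I|$ and $\nu=|J|$. No fundamental cycle of an edge of $J$ meets $I$, since each of the two edges would be less than the other. So $S$ connects $o$ to $o'$ exactly when $J$ contains a special edge. In that case $(k-1,\nu)=(|I|,|J|-1)$ in $G$, and otherwise $(k-1,\nu)=(|I|+1,|J|)$. Summing over $I$ and $J$ and using \eqref{kir} gives \eqref{glue}.

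By \eqref{kir}, $\E Y=\lambda$. The graph $\tilde G$ is tame with one hub, whose removal leaves a planar graph. Lemma \ref{var} gives $\Var\tilde X^-\le9m$ and
\[ \Var Y\le9\sum_{|C|\ge p/2}|C|\,w_{\tilde G}(C). \]
Along a subsequence with $p$ bounded this is $O(m)=o(\lambda^2)$. Along one with $p\to\infty$ it is $o(m)$, by Lemma \ref{short}. Hence $Y/\lambda\to1$ in probability.

Put $x=y^{-1}=e^{2\pi i/\lambda}$ in \eqref{glue}. Then $y^Y\to1$ in probability and $\lambda|y-1|\to2\pi$, so $\E e^{2\pi iX/\lambda}\to0$. Since $\sigma/\lambda$ is bounded, this rules out a normal limit.

Finally suppose $n/p^3\to\infty$, so that $m=o(\lambda^2)$. Then $X^+$ and $\tilde X^-$ fluctuate by $o(\lambda)$. Putting $x=1$ and $y=e^{iu/\lambda}$ in \eqref{glue}, with $u\neq0$, gives
\[ \E e^{iu(X^--\E\tilde X^-)/\lambda}\to\frac{1-e^{-iu}}{iu}. \]
This is the characteristic function of the uniform law on $[-1,0]$. The variance of $X^-/\lambda$ is bounded, so the means converge too. Thus $(X-\E X)/\lambda$ tends to the uniform law on $[-\frac12,\frac12]$.
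\end{proof}

\begin{proof}[Proof of Corollary \ref{random}]
The Tait graph is a uniformly random rooted nonseparable planar map with $m$ edges. By Tutte \cite{t2} there are
\[ N_m=\frac{2(3m-3)!}{m!\,(2m-1)!} \]
such maps, and $N_{m+1}/N_m<27/4$.

The root face is bounded by a simple cycle, of length $h$ say. Draw edges from the root corner to $j$ of the other $h-1$ vertices of this cycle. The result is a rooted nonseparable map with $m+j$ edges. Given $j$, it determines the original map and the chosen vertices, since the new edges are the $j$ edges that follow the root edge around the root vertex. Hence
\[ \E\binom{h-1}{j}\le(27/4)^j, \]
and summing against $10^{-j}$ shows that $\E(11/10)^h$ is bounded.

The law of the map is invariant under moving the root to a uniformly random oriented edge, and under duality. So the sum of $(11/10)^{\deg v}$ over the vertices of $G$ and $G^*$ has expectation $O(m)$. By Markov's inequality, both graphs satisfy (H1) with $a=\log(11/10)$ and no hubs, with probability $1-O(1/A)$. For fixed $A$, the error in \eqref{llt} tends to zero uniformly over such diagrams, since any sequence of them is tame. Now let $A\to\infty$.
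\end{proof}

\section{Final Remarks.}

\paragraph{\textbf{The degree condition}.} The exponential moment in (H1) is used in full only to apply Lemma \ref{rec}. Elsewhere it is enough that the quantity $\eta(R)$ in the proof of Lemma \ref{small} tends to zero. We do not know whether this weaker condition suffices for Theorem \ref{main}. Theorem \ref{weave} shows that $o(\sqrt m)$ cannot be replaced by $O(\sqrt m)$ in (H2).

\medskip
\paragraph{\textbf{The transition}.} For even $p$ and $n\asymp p^3$ we have shown only that the limit is not Gaussian. Formula \eqref{glue} suggests that it is the sum of a Gaussian variable and an independent uniform one. We have not proved this.

\medskip
\paragraph{\textbf{Diagrams and link types}.} Corollary \ref{random} weights diagrams equally. An alternating link can have many reduced diagrams, related by flypes, so the corresponding statement for a uniformly random link type would need a separate estimate on the sizes of regions.

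\begin{thebibliography}{99}
\bibitem{ac} M. E. AlSukaiti and N. Chbili, \emph{Alexander and Jones polynomials of weaving 3-braid links and Whitney rank polynomials of Lucas lattice}, Heliyon 10 (2024).
\bibitem{bp} R. Burton and R. Pemantle, \emph{Local characteristics, entropy and limit theorems for spanning trees and domino tilings via transfer-impedances}, Ann. Probab. 21 (1993), 1329--1371.
\bibitem{cr} H. Crapo, \emph{The Tutte polynomial}, Aequationes Math. 3 (1969), 211--229.
\bibitem{dt} R. L. Dobrushin and B. Tirozzi, \emph{The central limit theorem and the problem of equivalence of ensembles}, Comm. Math. Phys. 54 (1977), 173--192.
\bibitem{gn} O. Gurel-Gurevich and A. Nachmias, \emph{Recurrence of planar graph limits}, Ann. of Math. 177 (2013), 761--781.
\bibitem{kw} A. Kassel and D. B. Wilson, \emph{The looping rate and sandpile density of planar graphs}, Amer. Math. Monthly 123 (2016), 19--39.
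\bibitem{kh} M. Khovanov, \emph{A categorification of the Jones polynomial}, Duke Math. J. 101 (2000), 359--426.
\bibitem{lee} E. S. Lee, \emph{An endomorphism of the Khovanov invariant}, Adv. Math. 197 (2005), 554--586.
\bibitem{lp} R. Lyons and Y. Peres, \emph{Probability on Trees and Networks}, Cambridge University Press, 2016.
\bibitem{mo} C. Manolescu and P. Ozsv\'ath, \emph{On the Khovanov and knot Floer homologies of quasi-alternating links}, Proceedings of the G\"okova Geometry-Topology Conference 2007, 60--81.
\bibitem{msp} J. A. Mingo and R. Speicher, \emph{Sharp bounds for sums associated to graphs of matrices}, J. Funct. Anal. 262 (2012), 2272--2288.
\bibitem{mr} R. Mishra and H. Raundal, \emph{Hecke algebra trace algorithm and some conjectures on weaving knots}, arXiv:1908.04152.
\bibitem{ms} R. Mishra and R. Staffeldt, \emph{Polynomial invariants, knot homologies, and higher twist numbers of weaving knots $W(3,n)$}, arXiv:1902.01819; see also arXiv:1704.03982.
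\bibitem{ox} J. Oxley, \emph{Matroid Theory}, 2nd ed., Oxford University Press, 2011.
\bibitem{so} A. Soshnikov, \emph{Gaussian limit for determinantal random point fields}, Ann. Probab. 30 (2002), 171--187.
\bibitem{th} M. Thistlethwaite, \emph{A spanning tree expansion of the Jones polynomial}, Topology 26 (1987), 297--309.
\bibitem{t1} W. T. Tutte, \emph{A contribution to the theory of chromatic polynomials}, Canad. J. Math. 6 (1954), 80--91.
\bibitem{t2} W. T. Tutte, \emph{A census of planar maps}, Canad. J. Math. 15 (1963), 249--271.
\end{thebibliography}

\end{document}
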